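\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\Cinf{\mathcal{C}^\infty}
\newcommand\Tb{{}^{\mathrm b}T}
\newcommand\Sb{{}^{\mathrm b}S}
\newcommand\Psib{\Psi_{\mathrm b}}
\newcommand\WFb{\operatorname{WF}_{\mathrm b}}
\newcommand\WF{\operatorname{WF}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Char{\operatorname{Char}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Id{\operatorname{Id}}
\newcommand\loc{\mathrm{loc}}
\newcommand\pa{\partial}
\newcommand\ep{\varepsilon}
\newcommand\pih{\hat\pi}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\sH{\mathsf{H}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
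\numberwithin{equation}{section}

\begin{document}

\title[Propagation of singularities at corners]
{A short proof of the propagation of singularities on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem that, on a Riemannian manifold with
corners, $\Cinf$ and Sobolev singularities of waves with Dirichlet or Neumann
boundary conditions travel along generalized broken bicharacteristics. One
commutator estimate, whose positivity comes from Finsler's lemma on pairs of
quadratic forms, covers the hyperbolic and glancing points of all faces. It
yields a minimum principle on the b-wave front set, from which the
bicharacteristics are obtained as limits of Euler polygons.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold with corners, $\Delta\geq0$ its
Laplacian, and $P=D_t^2-\Delta$ the wave operator on $X=M\times\RR_t$. Our
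purpose is to give a short proof of Vasy's description \cite{Vasy} of the
singularities of solutions of $Pu=f$. We treat both boundary conditions
together. Let $Y^1=H^1_0(X)$ in the Dirichlet case and $Y^1=H^1(X)$ in the
Neumann case, let $Y^0=L^2(X,dg\,dt)$, and let $Y^{-1}$ be the dual of $Y^1$.
For $u\in Y^1_\loc$ we define $Pu\in Y^{-1}_\loc$ by
\begin{equation}\label{eq:P}
\langle Pu,v\rangle=\langle D_tu,D_tv\rangle-\langle d_Mu,d_Mv\rangle,
\qquad v\in Y^1_c.
\end{equation}

Singularities are located in the b-cotangent bundle $\Tb^*X$. Let $n=\dim X$
and take local coordinates $z=(x,y,t)$ with $x\in[0,\infty)^k$. We write
covectors and b-covectors as
\[
\xi\cdot dx+\zeta\cdot dy+\tau\,dt,\qquad
\sum_j\sigma_j\frac{dx_j}{x_j}+\zeta\cdot dy+\tau\,dt,
\]
and put $\theta=(\xi,\zeta,\tau)$, $\nu=(\sigma,\zeta,\tau)$. The natural map
$\pi:T^*X\to\Tb^*X$ acts on the fiber over $z$ by
$\pi_z\theta=(x_1\xi_1,\dots,x_k\xi_k,\zeta,\tau)$. Conic subsets of
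$\Tb^*X\setminus o$, where $o$ is the zero section, are identified with subsets
of the sphere bundle $\Sb^*X$.

Let $\Psib^s$ denote the b-pseudodifferential operators of order $s$. For
$d\in\{-1,0,1\}$ and $s\in\RR$, a point $q\in\Tb^*X\setminus o$ lies outside
$\WFb^{d,s}(w)$ if $Aw\in Y^d$ for some $A\in\Psib^s$ elliptic at $q$. The set
$\WFb^{d,\infty}(w)$ is the closure of $\bigcup_s\WFb^{d,s}(w)$.

Let $p=\sum p_{ij}(z)\theta_i\theta_j$, with $p_{ij}=p_{ji}$, be the principal
symbol of $P$, and let $\Char(P)\subset T^*X\setminus o$ be its zero set. Put
$\dot\Sigma=\pi(\Char(P))$, and let $\pih:\Char(P)\to\dot\Sigma$ be the
restriction of $\pi$. Locally $|\theta|\leq C|\tau|$ on $\Char(P)$. Hence $\pih$
is proper, $\dot\Sigma$ is closed in $\Tb^*X\setminus o$, and $\tau\neq0$ on
$\dot\Sigma$. A point $q\in\dot\Sigma$ is \emph{glancing}, $q\in\cG$, if
$\pih^{-1}(q)$ is a single point, and \emph{hyperbolic}, $q\in\cH$, otherwise.
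Points of $\dot\Sigma$ over the interior $X^\circ$ thus count as glancing. A
function on $T^*X$ is \emph{$\pi$-invariant} if it is constant on the fibers of
$\pi$, and we then also regard it as a function on $\dot\Sigma$. For a function
$\phi$ on $\Tb^*X$ we abbreviate $H_p(\pi^*\phi)$ to $H_p\phi$.

\begin{Def}[\cite{Lebeau,Vasy}]\label{def:GBB}
A continuous curve $\gamma:I\to\dot\Sigma$ on an interval $I$ is a
\emph{generalized broken bicharacteristic} if the following hold at each
$r_0\in I$, with $q_0=\gamma(r_0)$.
\begin{itemize}
\item[(i)] If $q_0\in\cG$, then
$(\phi\circ\gamma)'(r_0)=H_p\phi(\pih^{-1}(q_0))$ for every $\pi$-invariant
$\phi\in\Cinf(T^*X)$.
\item[(ii)] If $q_0\in\cH$ lies over the interior of a boundary face, then $r_0$
is isolated among the parameters at which $\gamma$ lies over the interior of
that face.
\item[(iii)] If $q_0\in\cG$ lies over the interior of a boundary hypersurface,
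then near $r_0$ the curve is a generalized bicharacteristic of Melrose and
Sj\"ostrand. (This notion is recalled in Section~\ref{sec:bichar}.)
\end{itemize}
\end{Def}

\begin{thm*}[Vasy; see Theorem~\ref{thm:main}]
If $u\in Y^1_\loc$ and $Pu=0$, then $\WFb^{1,\infty}(u)$ lies in $\dot\Sigma$
and is a union of maximally extended generalized broken bicharacteristics.
\end{thm*}

Theorem~\ref{thm:main} is the full version. It allows every Sobolev order, a
right hand side $Pu$ with only microlocal regularity, and solutions of negative
b-regularity.

For smooth boundaries the $\Cinf$ result is due to Melrose and Sj\"ostrand
\cite{MS}, and for analytic singularities at corners it is due to Lebeau
\cite{Lebeau}. Vasy's proof \cite{Vasy,Vasy-corr} uses one commutant at
hyperbolic points and a second, with two coupled small parameters, at glancing
points. Each comes with its own estimate for the normal derivatives of $u$. The
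bicharacteristics are then assembled by an induction over the faces, using
Lebeau's theory of these curves. The later treatments
\cite{Vasy-forms,Vasy-AdS,GW} of related problems keep the division into
hyperbolic and glancing estimates.

We replace both estimates by one statement, Proposition~\ref{prop:min}:
\emph{if the restriction of a function $\phi$ to the wave front set has a local
minimum at $q$, then $H_p\phi$ cannot have a strict sign on $\pih^{-1}(q)$.}
The point is that the commutator is a quadratic form in $du$, and that it is
definite on the covectors allowed by the equation and by the localization at
$q$. Finsler's lemma makes it definite on all covectors, at the cost of adding
multiples of these two constraints. The proof does not distinguish normal from
tangential derivatives, or $\cG$ from $\cH$. Taking for $\phi$ the squared
distance from a point then shows how to steer an Euler polygon so that it stays
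close to the wave front set. No induction over faces is needed.

The framework is that of \cite{Vasy}: b-microlocalization relative to $H^1$, and
commutation inside the form \eqref{eq:P}, which is used there for the Neumann
problem. The cutoff $e^{-1/v}$ and the gain of half a derivative at a time are
classical \cite{MS,Hor}. Stating propagation in terms of an arbitrary function
$\phi$ is in the spirit of microhyperbolicity \cite{Ivrii,Sjostrand,Wakabayashi}
and of Bony's criterion for the invariance of a closed set \cite{Bony}. Our
Definition~\ref{def:ray} is an integrated form of a condition in
\cite{Vasy-forms}, and the polygon construction is the `proximal aiming' of
control theory \cite[Chapter~4]{CLSW}. What I believe to be new is the use of
Finsler's lemma \cite{Finsler} to prove the minimum principle at corners, and
the deduction of the theorem from that principle.

No result of \cite{Vasy} or \cite{Lebeau} is assumed. Apart from the basic
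b-calculus, we quote one microlocal result: the theorem of Melrose and Taylor on
simply tangent rays at a \emph{smooth} boundary. It is used only to obtain
condition (iii), and it is a special case of the Melrose--Sj\"ostrand theorem,
which \cite{Vasy} quotes for the faces of codimension one.

Section~\ref{sec:calc} contains background on the b-calculus.
Section~\ref{sec:forms} contains the commutator computation and the linear
algebra, and Section~\ref{sec:elliptic} deduces elliptic regularity.
Section~\ref{sec:bichar} gives a criterion for a curve to be a generalized
broken bicharacteristic. The minimum principle is proved in
Section~\ref{sec:min}, and the theorem in Section~\ref{sec:prop}.

\section{The b-calculus and function spaces}\label{sec:calc}

All arguments involving pseudodifferential operators are local, so we take
Schwartz kernels to be compactly supported in a coordinate chart. With
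$\bar y=(y,t)$ and $x\rho=(x_1\rho_1,\dots,x_k\rho_k)$, an operator
$A\in\Psib^m$ has the form
\begin{equation}\label{eq:kernel}
\begin{split}
Av(z)&=\int_{\rho\in(0,\infty)^k}
K_A(z,\rho,\bar y')\,v(x\rho,\bar y')\,d\rho\,d\bar y',\\
K_A&=(2\pi)^{-n}\omega(Z)\int e^{iZ\cdot\nu}a(z,\nu)\,d\nu+K',
\qquad Z=(1-\rho,\bar y-\bar y').
\end{split}
\end{equation}
Here $a\in S^m_{1,0}$ is smooth up to $x=0$, the cutoff $\omega$ has small
support and equals $1$ near $0$, and $K'$ is smooth and rapidly decreasing, with
all derivatives, as any $\rho_j$ tends to $0$ or $\infty$. If $K'=0$ we write
$A=\Op(a)$.

We use the following standard facts; see \cite{Melrose-b,MP} and
\cite[Sections~18.1 and 18.3]{Hor}. These operators form a filtered $*$-algebra,
with the usual principal symbols of products and adjoints. The principal symbol
of $i[A,B]$ is the Poisson bracket $\{a,b\}$, extended by continuity from
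$T^*X^\circ$. The microsupport $\WFb'(A)$ and microlocal parametrices at
elliptic points have their usual properties. The operators preserve $\Cinf(X)$
and the functions vanishing to infinite order at $\pa X$, and those of order $0$
are bounded on $L^2$. All of this is uniform on bounded sets of operators.

Write $D_j=D_{z_j}$. For $j\leq k$ this is not a b-operator, and we need the
following identity, which also appears in \cite[Section~2]{Vasy}. We set
$\pa_{\sigma_j}=0$ for $j>k$.

\begin{lemma}\label{lemma:comm}
If $A\in\Psib^m$ has principal symbol $a$, then
\[
i[D_j,A]=A_j'+A_j''D_j,
\]
where $A_j'\in\Psib^m$ and $A_j''\in\Psib^{m-1}$ have principal symbols
$\pa_{z_j}a$ and $\pa_{\sigma_j}a$. They depend continuously on $A$ and are
microsupported in $\WFb'(A)$.
\end{lemma}

\begin{proof}
For $j>k$ this is the commutator formula in $\Psib$. For $j\leq k$,
differentiation of \eqref{eq:kernel} gives
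$\pa_{x_j}A=A_j'+\tilde A\pa_{x_j}$, where $A_j'$ and $\tilde A$ have the kernels
$\pa_{x_j}K_A$ and $\rho_jK_A$. Integration by parts in $\sigma_j$ shows that
$\tilde A-A$ has the amplitude $-i\pa_{\sigma_j}a$. Put $A_j''=i(\tilde A-A)$.
\end{proof}

Starting from the kernel $\rho_j^{-1}K_A$, one can equally move $D_j$ from the
right of $A$ to its left. The lemma shows that $\Psib^0$ acts boundedly on
$H^1(X)$ and on $H^1_0(X)$, and hence by duality on $Y^{-1}$. Every element of
$\Psib^1$ is a combination, with coefficients in $\Psib^0$, of $\Id$ and the
vector fields
\[
V_j=x_jD_j\quad(j\leq k),\qquad V_j=D_j\quad(j>k),
\]
whose symbols are the $\nu_j$. So $\Psib^1$ maps $Y^1$ to $Y^0$, and by duality
$Y^0$ to $Y^{-1}$.

For $m\leq0$, let $Y^{d,m}_\loc$ consist of the locally finite sums
$\sum A_jw_j$ with $A_j\in\Psib^{-m}$ and $w_j\in Y^d$, and let
$Y^{d,-\infty}_\loc$ be the union of these spaces. By taking adjoints, such sums
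are paired with those $v\in Y^{-d}_c$ that stay in $Y^{-d}$ under all
b-operators; for $d=-1$ they are by definition functionals on these $v$. By
Lemma~\ref{lemma:comm}, $D_j$ maps $Y^{1,m}_\loc$ to $Y^{0,m}_\loc$, and
\eqref{eq:P} defines $P:Y^{1,m}_\loc\to Y^{-1,m}_\loc$. If $u\in Y^{1,m}_\loc$,
then $\WFb^{1,s}(u)=\emptyset$ for $s\leq m$, and $Ru$ is an admissible test
function in \eqref{eq:P} for every $R\in\Psib^{-\infty}$.

Let $K\subset\Sb^*X$ be compact. A \emph{family of order $s$ on $K$} is a
bounded family $A=(A_\ep)_{0<\ep\leq1}$ in $\Psib^s$, with kernels supported in
a fixed compact set, whose amplitudes are bounded in $S^{-\infty}$ on every
closed cone disjoint from $K$. It is \emph{regularized} if each $A_\ep$ lies in
$\Psib^{-\infty}$. We usually omit $\ep$, and $O(1)$ means bounded independently
of $\ep$.

\begin{lemma}\label{lemma:mic}
Let $A$ be a family of order $s$ on $K$.
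\begin{itemize}
\item[(a)] If $w\in Y^{d,-\infty}_\loc$ and $K\cap\WFb^{d,s}(w)=\emptyset$, then
$\|Aw\|_{Y^d}=O(1)$.
\item[(b)] If $A$ is regularized, $s=s_1+s_2$, and $w_j\in Y^{0,-\infty}_\loc$
satisfy $K\cap\WFb^{0,s_j}(w_j)=\emptyset$, then
$\langle Aw_1,w_2\rangle=O(1)$.
\end{itemize}
Moreover, for $u\in Y^{1,-\infty}_\loc$ and $w\in Y^{0,-\infty}_\loc$,
\begin{equation}\label{eq:incl}
\WFb^{0,s}(D_ju)\cup\WFb^{0,s+1}(u)\subset\WFb^{1,s}(u),\qquad
\WFb^{-1,s+1}(w)\subset\WFb^{0,s}(w).
\end{equation}
\end{lemma}

\begin{proof}
(a) Cover $K$ by the elliptic sets of finitely many $G_j\in\Psib^s$ with
$G_jw\in Y^d$. Parametrices give $A=\sum C_jG_j+R$, with $C_j$ bounded in
$\Psib^0$ and $R$ bounded in $\Psib^{-\infty}$.

(b) Take $G\in\Psib^{s_2}$ elliptic on $K$ and microsupported off
$\WFb^{0,s_2}(w_2)$. Write $A=G^*C+R$, where $C$ is a family of order $s_1$ on
$K$ and $R$ is bounded in $\Psib^{-\infty}$. Now apply (a) to $Cw_1$ and $Gw_2$.

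The inclusion for $D_ju$ follows from (a) and the identity
$(A-iA_j'')D_ju=D_jAu+iA_j'u$. The other two follow from the mapping properties
of $\Psib^1$.
\end{proof}

Part (a) shows that b-operators are microlocal. It also shows that our wave
front sets are those of \cite{Vasy}: one may restrict to classical operators,
and $q\notin\WFb^{1,\infty}(u)$ exactly when all b-derivatives of $Au$ lie in
$Y^1$ for some $A\in\Psib^0$ elliptic at $q$. In the Dirichlet case it does not
matter whether we ask for $Au\in H^1$ or $Au\in H^1_0$. Indeed, if $Au\in H^1$
and $R_\ep$ is a regularized approximation of the identity, then $Au$ is the
weak $H^1$ limit of $R_\ep Au\in H^1_0$.

\section{Quadratic forms}\label{sec:forms}

In this section $u\in Y^{1,-\infty}_\loc$, $f=Pu$, $l\in\RR$, and
$K\subset\Sb^*X$ is a compact set over a chart such that
\begin{equation}\label{eq:apriori}
K\cap\WFb^{1,l-1/2}(u)=\emptyset.
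\end{equation}
Families of operators are regularized families on $K$. Their symbols are real,
supported in the cone $K$, and compactly supported for each $\ep$. By
Lemma~\ref{lemma:mic}, if $R_m$ denotes a family of order $m$, then
\begin{equation}\label{eq:errors}
\langle R_{2l-1}D_iu,D_ju\rangle,\quad\langle R_{2l}u,D_ju\rangle,\quad
\langle R_{2l+1}u,u\rangle\quad\text{are }O(1).
\end{equation}

We now treat $q=(z,\nu)\in\Tb^*X$ and $\theta\in\RR^n$ as independent variables,
with $\tau$ denoting $\nu_n$. Let $c(q,\theta)=\sum c_{ij}(q)\theta_i\theta_j$
be a quadratic form whose coefficients are symbols of order $2l$ as above. Put
\[
W(c)=\re\sum_{i,j}\langle\Op(c_{ij})D_iu,D_ju\rangle.
\]
By \eqref{eq:errors}, up to $O(1)$ this depends neither on the quantization nor
on the antisymmetric part of $(c_{ij})$.

Three forms will occur. The first is $p$. The second is
\[
N(q,\theta)=\sum_{i,j}N_{ij}(\nu)(\pi_z\theta)_i(\pi_z\theta)_j,\qquad
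N_{ij}=\delta_{ij}-\frac{\nu_i\nu_j}{|\nu|^2},
\]
the squared distance from $\pi_z\theta$ to the line $\RR\nu$. The third is
defined, where $\tau\neq0$, for a function $a$ on $\Tb^*X$:
\begin{equation}\label{eq:H}
\sH a(q,\theta)=\sum_{i,j}\{p_{ij},a\}\theta_i\theta_j
+2\sum_{i,j}p_{ij}\theta_i
\big(\tau^{-1}\theta_n\,\pa_{z_j}a+\theta_j\,\pa_{\sigma_j}a\big).
\end{equation}
The map $\sH$ is a derivation which lowers the order by one, and $\sH\tau=0$
because the $p_{ij}$ do not depend on $t$. Since
$\{\theta_j,\pi^*a\}=\pi^*(\pa_{z_j}a)+\theta_j\pi^*(\pa_{\sigma_j}a)$, we have
\begin{equation}\label{eq:H-Hp}
\sH a(q,\theta)=H_pa(z,\theta)\quad\text{if }q=\pi(z,\theta).
\end{equation}

\begin{lemma}\label{lemma:W}
Let $B$ and $A$ be families of orders $l$ and $l+1/2$, with principal symbols
$b$ and $a$.
\begin{itemize}
\item[(a)] If $c$ is positive definite near $K$, with smooth coefficients that
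are homogeneous of degree $0$ and independent of $\ep$, then
$\|Bu\|_{H^1}^2\leq C\,W(b^2c)+O(1)$.
\item[(b)] $W(b^2N)=O(1)$.
\item[(c)] $W(b^2p)=\re\langle Bf,Bu\rangle+O(1)$.
\item[(d)] If $\tau\neq0$ on $K$, then
$W(\sH(a^2))=2\im\langle Af,Au\rangle+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
All errors below are of the types listed in \eqref{eq:errors}.

(a) For small $\eta>0$, the matrix of $c-\eta|\theta|^2$ has a smooth positive
square root $(e_{ij})$ near $K$. Hence
\[
W(b^2c)=\eta\sum_j\|BD_ju\|^2+\sum_i\Big\|\sum_j\Op(be_{ij})D_ju\Big\|^2+O(1).
\]
Also $\|Bu\|=O(1)$, and $\|[D_j,B]u\|=O(1)$ by Lemma~\ref{lemma:comm}.

(b) We have $W(b^2N)=\re\langle Ru,u\rangle+O(1)$, where
$R=\sum V_j^*\Op(b^2N_{ij})V_i$. Since $\sum N_{ij}\nu_i\nu_j=0$, the family $R$
has order $2l+1$.

(c), (d) For a symmetric regularized family $S$, testing \eqref{eq:P} with $Su$
gives
\begin{equation}\label{eq:test}
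\langle f,Su\rangle=\sum_{i,j}\langle Sp_{ij}D_iu,D_ju\rangle
+\sum_{i,j}\langle p_{ij}D_iu,[D_j,S]u\rangle.
\end{equation}
If $S=B^*B$, the second sum is $O(1)$ by Lemma~\ref{lemma:comm}, and the real
part of \eqref{eq:test} is (c). If $S=A^*A$, we take imaginary parts:
\[
2\im\langle Af,Au\rangle=\sum_{i,j}\langle i[p_{ij},S]D_iu,D_ju\rangle
+2\re\sum_{i,j}\langle p_{ij}D_iu,(S_j'+S_j''D_j)u\rangle.
\]
Here $i[p_{ij},S]$ and $S_j''$ have order $2l$, with principal symbols
$\{p_{ij},a^2\}$ and $\pa_{\sigma_j}(a^2)$. Modulo a family of order $2l$, we
have $S_j'=\Op(\tau^{-1}\pa_{z_j}(a^2))D_n$. Comparison with \eqref{eq:H}
gives (d).
\end{proof}

Parts (b) and (c) allow us to add multiples of $N$ and $p$ to a form. The next
lemma says when this can make the form positive definite.

\begin{lemma}[Finsler \cite{Finsler}]\label{lemma:Finsler}
Let $c$ and $c'$ be quadratic forms on a finite dimensional real vector space.
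If $c>0$ at all nonzero vectors at which $c'=0$, then $c+\lambda c'$ is positive
definite for some $\lambda\in\RR$.
\end{lemma}

\begin{proof}
Suppose that the subset $Z_\lambda=\{c+\lambda c'\leq0\}$ of projective space is
nonempty for every $\lambda$. It is connected, because it deformation retracts
onto the projectivized sum of the nonpositive eigenspaces of $c+\lambda c'$. It
avoids $\{c'=0\}$, so $c'$ has a single sign on it. Therefore the sets
$\Lambda_\pm=\{\lambda:Z_\lambda\text{ meets }\{\pm c'\geq0\}\}$ partition
$\RR$, and they are closed by compactness. Since $c>0$ near $\{c'=0\}$, we have
$\lambda\notin\Lambda_\pm$ when $\pm\lambda$ is large. This contradicts the
connectedness of $\RR$.
\end{proof}

\begin{lemma}\label{lemma:key}
Let $q_0=(z_0,\nu_0)\in\Tb^*X\setminus o$, and let $c$ be a quadratic form with
smooth coefficients, homogeneous of degree $0$, near $q_0$. Suppose that
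\begin{equation}\label{eq:pos}
c(q_0,\theta)>0\quad\text{whenever }\pi_{z_0}\theta=\nu_0
\text{ and }p(z_0,\theta)=0.
\end{equation}
Then $q_0$ has a conic neighborhood $U$ with the following property. For every
$l$, every compact $K\subset U$ satisfying \eqref{eq:apriori} and
$K\cap\WFb^{-1,l}(f)=\emptyset$, and every family $B$ of order $l$ on $K$ with
principal symbol $b$,
\begin{equation}\label{eq:key}
\|Bu\|_{H^1}^2\leq C\,W(b^2c)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
The zero set of $N(q_0,\cdot)$ is the subspace
$E=\{\theta:\pi_{z_0}\theta\in\RR\nu_0\}$. If $0\neq\theta\in E$ and
$p(z_0,\theta)=0$, then $\theta_n\neq0$, so a nonzero real multiple of $\theta$
is mapped to $\nu_0$, and $c(q_0,\theta)>0$. By Lemma~\ref{lemma:Finsler}, some
$c+\lambda p$ is positive definite on $E$. By the same lemma, some
$c+\lambda p+\mu N$ is positive definite on $\RR^n$ at $q_0$, and hence on a
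conic neighborhood $U$. Lemma~\ref{lemma:W}(a)--(c) now gives
\[
\|Bu\|_{H^1}^2\leq C\,W(b^2c)+C|\lambda|\,\|Bf\|_{Y^{-1}}\|Bu\|_{H^1}+O(1).
\]
Since $\|Bf\|_{Y^{-1}}=O(1)$, the middle term can be absorbed.
\end{proof}

To regularize, fix a real $\kappa\in\Cinf_c(\RR)$ equal to $1$ near $0$, and put
$\kappa_\ep(v)=(1-\kappa(v))\kappa(\ep v)$. We shall take $B=\Op(b)$, where
$b_0$ is homogeneous of degree $l$ and $b=\kappa_\ep(|\nu|)b_0$, or
$b=\kappa_\ep(\tau)b_0$ if $\tau\neq0$ on $K$. Letting $\ep\to0$ and using weak
compactness in $Y^1$, we see that
\begin{equation}\label{eq:limit}
\|Bu\|_{H^1}=O(1)\quad\Longrightarrow\quad
\WFb^{1,l}(u)\cap\{b_0\neq0\}=\emptyset.
\end{equation}

\section{The elliptic set}\label{sec:elliptic}

\begin{prop}\label{prop:elliptic}
If $u\in Y^{1,-\infty}_\loc$ and $s\in\RR\cup\{\infty\}$, then
\[
\WFb^{1,s}(u)\subset\dot\Sigma\cup\WFb^{-1,s}(Pu).
\]
\end{prop}

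\begin{proof}
Let $q_0$ lie outside the right hand side. Condition \eqref{eq:pos} is then
vacuous, so Lemma~\ref{lemma:key} applies with $c=0$. Shrink $U$ so that it
misses $\WFb^{-1,s}(Pu)$. Suppose that $l\leq s$ is finite and that $U$ misses
$\WFb^{1,l-1/2}(u)$. Apply \eqref{eq:key} and \eqref{eq:limit} with
$b_0=\psi|\nu|^l$, for an arbitrary real $\psi\in\Cinf_c(\Sb^*X)$ supported in
$U$. We find that $U$ misses $\WFb^{1,l}(u)$. As this set is empty for very
negative $l$, induction shows that $U$ misses it for all finite $l\leq s$.
\end{proof}

\section{Bicharacteristics}\label{sec:bichar}

We shall construct curves that satisfy a mean value inequality. This condition
does not refer to the faces of $X$, and it passes to limits.

\begin{Def}\label{def:ray}
A \emph{ray} is a continuous curve $\gamma:I\to\dot\Sigma$ such that
\begin{equation}\label{eq:ray}
\frac{\phi(\gamma(r_2))-\phi(\gamma(r_1))}{r_2-r_1}\geq
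\min\big\{H_p\phi(\alpha):\alpha\in\pih^{-1}(\gamma([r_1,r_2]))\big\}
\end{equation}
for all real $\phi\in\Cinf(\Tb^*X)$ and all $r_1<r_2$ in $I$.
\end{Def}

The image under $\pi$ of an integral curve of $H_p$ in $\Char(P)$ is a ray.
Concatenations of rays are rays. So are uniform limits in $\dot\Sigma$, because
$\pih$ is proper. Replacing $\phi$ by $-\phi$ bounds the quotient in
\eqref{eq:ray} from above by the corresponding maximum. In particular rays are
locally Lipschitz, $\tau$ is constant along them, and $dt/dr=2\tau$.

Near an interior point of a boundary hypersurface we use geodesic normal
coordinates, in which $k=1$ and $p=h(x,y,\zeta,\tau)-\xi^2$. Writing
$h_x=\pa_xh$, we have
\[
H_px=-2\xi,\qquad H_p^2x=2h_x,\qquad H_ph=-2\xi h_x.
\]
The glancing points over the hypersurface are given by $x=h=0$. Those with
$h_x>0$ form the \emph{diffractive set} $\cG_d$. A curve $\gamma$ is a
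generalized bicharacteristic of Melrose and Sj\"ostrand
\cite[Definition~24.3.7]{Hor} if it has the following two properties. First,
each hyperbolic parameter has a punctured neighborhood in which $x>0$, and $\xi$
changes sign there. Second, at every other parameter the lift
$\pih^{-1}\circ\gamma$ is differentiable. Its derivative is $H_p$ over $X^\circ$
and on $\cG_d$, and is $H_p$ with the $\pa_\xi$ component deleted at the
remaining glancing points.

\begin{lemma}\label{lemma:ray-GBB}
Every ray satisfies \textup{(i)} and \textup{(ii)} of Definition~\ref{def:GBB}.
It also satisfies \textup{(iii)} provided that
\begin{equation}\label{eq:D}
\gamma(r_0)\in\cG_d\ \Longrightarrow\
\gamma(r)\text{ lies over }X^\circ\text{ for all }r\neq r_0\text{ near }r_0.
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates in which $q_0=\gamma(r_0)$ lies over $x=0$. Adding to $y$ a
function linear in $x$, we can make the $dy_i$ orthogonal to the $dx_j$ along
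$x=0$. There $p=\tau^2-|\zeta|_g^2-|\xi|_g^2$.

(i) Let $q_0\in\cG$ and $\alpha_0=\pih^{-1}(q_0)$. By properness, the sets
$\pih^{-1}(\gamma([r_1,r_2]))$ shrink to $\alpha_0$ as $r_1,r_2\to r_0$. So
\eqref{eq:ray} for $\pm\phi$ proves (i) when $\phi\in\Cinf(\Tb^*X)$. At
$\alpha_0$ we have $\xi=0$ and $H_px_j=0$, whence $x_j(\gamma(r))=o(|r-r_0|)$. A
general $\pi$-invariant function is independent of $\xi$ at $x=0$, so it equals
$\phi_0(y,t,\zeta,\tau)+\sum x_j\phi_j$ with $\phi_j\in\Cinf(T^*X)$. The terms
$x_j\phi_j$ contribute zero to both sides of (i).

(ii) If $q_0\in\cH$, then $H_p(-\sum\sigma_j)=2|\xi|_g^2>0$ on $\pih^{-1}(q_0)$.
Thus $\sum\sigma_j$ is strictly monotone along $\gamma$ near $r_0$. It vanishes
on $\dot\Sigma\cap\{x=0\}$, which proves (ii).

(iii) This computation is classical; compare \cite[Section~24.3]{Hor}. Use
normal coordinates. On both sides of a hyperbolic parameter we have $x>0$ by
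(ii), and $\dot x=-2\xi\neq0$, so $\xi$ changes sign. Now let $q_0$ be a
glancing point over $x=0$. By (i), only the derivative of $\xi$ remains to be
checked. If $h_x(q_0)>0$, then by \eqref{eq:D} the lift is an integral curve of
$H_p$ near $r_0$. In the other cases we must show that $\dot\xi(r_0)=0$. Along
$\gamma$ we have $\xi^2=h$, and by (i), outside the countable set of hyperbolic
parameters,
\[
|\dot h|=2|h_x|\sqrt h,\qquad \frac{d}{dr}(h-xh_x)=-x\,H_ph_x=O(x).
\]
If $h_x(q_0)=0$, the first identity gives $|\dot h|\leq C|r-r_0|\sqrt h$, so
$|\xi|=\sqrt h=O(|r-r_0|^2)$. If $h_x(q_0)<0$, then $h-xh_x\geq\xi^2+x/C$ near
$r_0$. The second identity and Gronwall's inequality show that $h-xh_x$, and
hence $\xi$, vanishes near $r_0$.
\end{proof}

\section{Hyperbolic and glancing points}\label{sec:min}

The following minimum principle is our only propagation estimate.

\begin{prop}\label{prop:min}
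Let $u\in Y^{1,-\infty}_\loc$, $s\in\RR\cup\{\infty\}$ and
$q_0\in\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(Pu)$. Let $\phi$ be real, smooth and
homogeneous of degree $0$ near $q_0$. If the restriction of $\phi$ to
$\WFb^{1,s}(u)$ has a local minimum at $q_0$, then
\[
\min_{\pih^{-1}(q_0)}H_p\phi\ \leq\ 0\ \leq\ \max_{\pih^{-1}(q_0)}H_p\phi.
\]
\end{prop}

\begin{proof}
Write $f=Pu$. By Proposition~\ref{prop:elliptic}, $q_0\in\dot\Sigma$, so
$\tau\neq0$ near $q_0$. Suppose that $\pm H_p\phi>0$ on all of $\pih^{-1}(q_0)$,
for one choice of sign. Add to $\phi$ a constant and the squared coordinate
distance from $q_0$ in $\Sb^*X$. This leaves $d\phi(q_0)$ unchanged, so we may
assume that $\phi(q_0)=0$ and that the minimum is strict.

By \eqref{eq:H-Hp}, the form $c=\pm|\tau|\sH\phi$ satisfies \eqref{eq:pos}. Let
$U$ be given by Lemma~\ref{lemma:key}. Shrink it so that it misses $\{\tau=0\}$
and $\WFb^{-1,s+1}(f)$, and so that $\phi>0$ on
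$U\cap\WFb^{1,s}(u)\setminus\{q_0\}$ in $\Sb^*X$. Choose a real
$\psi\in\Cinf_c(\Sb^*X)$ supported in $U$ and equal to $1$ near $q_0$, and put
\[
K_\delta=\supp\psi\cap\{\phi\leq\delta\}.
\]
By compactness there is $\delta_0>0$ such that
\begin{equation}\label{eq:edge}
K_{\delta_0}\cap\supp d\psi\cap\WFb^{1,s}(u)=\emptyset.
\end{equation}
We claim that, for every finite $l\leq s$,
\begin{equation}\label{eq:claim}
K_\delta\cap\WFb^{1,l}(u)=\emptyset\quad\text{for all }\delta\in(0,\delta_0).
\end{equation}
Since $K_{\delta_0/2}$ is a neighborhood of $q_0$, this contradicts
$q_0\in\WFb^{1,s}(u)$, also when $s=\infty$.

The claim holds for very negative $l$. Assume it for $l-1/2$ and fix $\delta$,
so that \eqref{eq:apriori} holds with $K=K_\delta$. Let $\chi(v)=e^{-1/v}$ for
$v>0$ and $\chi(v)=0$ for $v\leq0$. Define symbols on $K_\delta$ by
\[
b=\kappa_\ep(\tau)\,|\tau|^l\,\psi\,\frac{\chi(\delta-\phi)}{\delta-\phi},
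\qquad a=|\tau|^{1/2}(\delta-\phi)\,b.
\]
Since $\chi'(v)=v^{-2}\chi(v)$ and $\sH\tau=0$,
\[
\sH(a^2)=\mp2b^2c+e,\qquad
e=\kappa_\ep(\tau)^2\,|\tau|^{2l+1}\chi(\delta-\phi)^2\,\sH(\psi^2).
\]
The form $e$ has order $2l$ and is supported in $K_\delta\cap\supp d\psi$. Hence
$W(e)=O(1)$, by \eqref{eq:edge} and Lemma~\ref{lemma:mic}.

Put $B=\Op(b)$ and $A=GB$, where $G\in\Psib^{1/2}$ has principal symbol
$|\tau|^{1/2}(\delta-\phi)$ near $K_\delta$. By \eqref{eq:key} and
Lemma~\ref{lemma:W}(d),
\[
\|Bu\|_{H^1}^2\leq C|\langle Af,Au\rangle|+O(1)
\leq C\|G^*Af\|_{Y^{-1}}\|Bu\|_{H^1}+O(1).
\]
The family $G^*A$ has order $l+1$ on $K_\delta$, so $\|G^*Af\|_{Y^{-1}}=O(1)$.
Therefore $\|Bu\|_{H^1}=O(1)$, and by \eqref{eq:limit} the set $\WFb^{1,l}(u)$
misses $\{\psi\neq0,\ \phi<\delta\}$. The points of $K_\delta$ at which $\psi=0$
lie in $\supp d\psi$, and are covered by \eqref{eq:edge}. As $\delta<\delta_0$
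was arbitrary, \eqref{eq:claim} follows.
\end{proof}

\section{Propagation of singularities}\label{sec:prop}

\begin{thm}[Vasy]\label{thm:main}
For either boundary condition, let $u\in Y^{1,m}_\loc$ for some $m\leq0$, and
let $s\in\RR\cup\{\infty\}$. Then
\[
F=\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(Pu)
\]
is contained in $\Omega=\dot\Sigma\setminus\WFb^{-1,s+1}(Pu)$, and is a union of
generalized broken bicharacteristics that are maximally extended in $\Omega$.
\end{thm}

The theorem of the introduction is the case $m=0$, $s=\infty$, $Pu=0$. By
Proposition~\ref{prop:elliptic}, $F$ is a relatively closed subset of $\Omega$.
We first find rays in $F$, and then arrange \eqref{eq:D}.

Given $q_0\in\Omega$, use local coordinates to regard the slice
$\{\tau=\tau(q_0)\}$ of $\Tb^*X$ near $q_0$ as a subset of $\RR^{2n-1}$. Let
$\cB$ be the set of its points within distance $R$ of $q_0$, with $R$ so small
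that $\cB$ is compact and misses $\WFb^{-1,s+1}(Pu)$. For
$\alpha\in\pih^{-1}(\cB)$ the vector $v(\alpha)=\pi_*H_p(\alpha)$ is tangent to
the slice. Let $L$ be an upper bound for its length, and put $T=R/(4L)$. Rays in
$\cB$ are $L$-Lipschitz, by \eqref{eq:ray} for linear $\phi$.

\begin{lemma}\label{lemma:exist}
For every $q\in F\cap\cB$ with $|q-q_0|\leq R/4$ there is a ray
$\gamma:[-T,T]\to F\cap\cB$ with $\gamma(0)=q$.
\end{lemma}

\begin{proof}
We construct $\gamma$ on $[0,T]$. The other half is obtained in the same way
with $-v$ in place of $v$. Let $J$ be a positive integer, $\delta=T/J$ and
$w_0=q$. Given $w_j\in\RR^{2n-1}$ with $|w_j-q|\leq jL\delta\leq R/4$, let $q_j$
be a point of $F\cap\cB$ nearest to $w_j$. Then $|q_j-q_0|\leq3R/4$. So the
function $|\cdot-w_j|^2$, extended from the slice with homogeneity $0$, has a
local minimum on $\WFb^{1,s}(u)$ at $q_j$. By Proposition~\ref{prop:min} there
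is $\alpha_j\in\pih^{-1}(q_j)$ with $(w_j-q_j)\cdot v(\alpha_j)\leq0$. Put
\[
w_{j+1}=w_j+\delta\,v(\alpha_j).
\]
Then
\[
|w_{j+1}-q_{j+1}|^2\leq|w_{j+1}-q_j|^2\leq|w_j-q_j|^2+L^2\delta^2,
\]
and so $|w_j-q_j|^2\leq L^2T\delta$ for all $j\leq J$.

The polygons passing through $w_j$ at the parameter $j\delta$ are $L$-Lipschitz.
As $J\to\infty$, a subsequence therefore converges uniformly to a curve
$\gamma:[0,T]\to F\cap\cB$. For smooth $\phi$, extended smoothly to
$\RR^{2n-1}$, Taylor's formula gives
\[
\phi(w_{j+1})-\phi(w_j)=\delta\,H_p\phi(\alpha_j)+O(\delta^{3/2}).
\]
Sum over the $j$ with $j\delta\in[r_1,r_2)$. By properness, the corresponding
$\alpha_j$ eventually lie in any given neighborhood of
$\pih^{-1}(\gamma([r_1,r_2]))$. In the limit we obtain \eqref{eq:ray}.
\end{proof}

By Lemma~\ref{lemma:ray-GBB}, these curves already satisfy (i) and (ii). In
particular they are integral curves of $H_p$ over $X^\circ$. Since $F$ is closed
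in $\Omega$, we recover interior propagation: an integral curve in $\Omega$ over
$X^\circ$ either lies in $F$ or misses it.

Only condition (iii), which concerns the smooth part of the boundary, is left.
For $q\in\cG_d$ let $\beta_q(r)=\pi(\exp(rH_p)\pih^{-1}(q))$. This ray lies over
$X^\circ$ for small $r\neq0$. We use the following classical result.

\begin{thm*}[Melrose, Taylor]
Let $q\in\cG_d$, and let $v\in Y^1_\loc$ satisfy $Pv=0$ near the base point of
$q$. Suppose that $\beta_q(r)\notin\WF(v)$ for all small $r>0$, or for all small
$r<0$. Then $Av\in\Cinf(X)$ for some $A\in\Psib^0$ elliptic at $q$. In
particular $q\notin\WFb^{1,\infty}(v)$.
\end{thm*}

See \cite{Melrose-d,Taylor}. For both boundary conditions the statement is
contained in \cite{MS}; a textbook proof in the Dirichlet case is in
\cite[Section~24.4]{Hor}. That microlocal smoothness of such solutions can be
tested with b-operators as well as with tangential ones is shown in
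\cite[Section~18.3]{Hor}. The next lemma transfers the result to our setting.

\begin{lemma}\label{lemma:diff}
If $q_0\in F\cap\cG_d$, then $\beta_{q_0}(r)\in F$ for all small $|r|$.
\end{lemma}

\begin{proof}
We may assume that $t(q_0)=0$. By the symmetry $t\mapsto-t$, it is enough to
treat the arc $\beta$ of $\beta_{q_0}$ on which $-4\delta\leq t<0$. We take
$\delta>0$ so small that $\beta$ lies in $\cB$ and over $X^\circ$, and that
$4\delta\leq2|\tau(q_0)|T$. Suppose that $\beta$ is not contained in $F$. By
interior propagation it then misses $F$.

Let $\chi(t)$ be smooth, equal to $0$ for $t\leq-3\delta$ and to $1$ for
$t\geq-2\delta$. Then $P(\chi u)=\chi Pu+\tilde f$, where
$\tilde f=[D_t^2,\chi]u\in Y^{0,m}_\loc$. By \eqref{eq:incl}, the compact set
$K=\cB\cap\WFb^{-1,s+1}(\tilde f)$ lies in
$F\cap\{-3\delta\leq t\leq-2\delta\}$, so it misses $\beta$. Choose
$B\in\Psib^0$ with $\WFb'(\Id-B)\cap K=\emptyset$, with $\WFb'(B)$ disjoint from
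$\beta$ and from $\{\tau=0\}$, and with kernel compactly supported in
$-4\delta<t<-\delta$ in both variables. Fix an integer $j\geq-m$. As $D_t$ is
elliptic on $\WFb'(B)$, we can write $B=D_t^jB_1+B_0$, where $B_1\in\Psib^{-j}$
and $B_0\in\Psib^{-\infty}$ satisfy the same support condition and
$\WFb'(B_1)\subset\WFb'(B)$. Thus $f_i=B_i\tilde f$ lies in $L^2_c$ for $i=0,1$,
and $\WF(f_i)$ misses $\beta$.

Using the self-adjoint Dirichlet or Neumann realization of $\Delta$, put
\[
v_i(t)=-\int_{-\infty}^t\frac{\sin((t-t')\sqrt\Delta)}{\sqrt\Delta}\,
f_i(t')\,dt'.
\]
Then $v_i\in Y^1_\loc$, $Pv_i=f_i$, and $v_i=0$ near $\{t\leq-4\delta\}$. By
interior propagation $\WF(v_i)$ misses $\beta$. Since $Pv_i=0$ for $t>-\delta$,
the theorem of Melrose and Taylor gives $q_0\notin\WFb^{1,\infty}(v_i)$.

It follows that $w=\chi u-D_t^jv_1-v_0$ has $q_0\in\WFb^{1,s}(w)$. On the other
hand $Pw=\chi Pu+(\Id-B)\tilde f$, so $\WFb^{-1,s+1}(Pw)$ misses $\cB$. Hence
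Lemma~\ref{lemma:exist} applies to $w$, with the same $T$. It gives a ray in
$\WFb^{1,s}(w)$ that reaches $t=-4\delta$. This is impossible, because $w$
vanishes near $\{t\leq-4\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q_0\in F$. We construct a ray $\gamma:[0,T]\to F$ that starts at $q_0$ and
satisfies \eqref{eq:D}. Let $K_1\subset K_2\subset\cdots$ be compact subsets of
$\cG_d$ whose relative interiors cover $\cG_d$. Choose $\delta_j>0$ such that
$\beta_q(r)$ lies over $X^\circ$ whenever $q\in K_j$ and $0<r\leq\delta_j$.

Define a ray $\gamma_j$ starting at $q_0$ as follows. From a point outside
$K_j$, follow a ray given by Lemma~\ref{lemma:exist} until it first meets $K_j$.
From a point $q\in K_j$, follow $\beta_q$ for a parameter interval of length
$\delta_j$. Stop at the parameter $T$, which is reached after finitely many
steps. The curve stays within distance $LT=R/4$ of $q_0$, so
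Lemma~\ref{lemma:exist} is always applicable. It stays in $F$, by
Lemma~\ref{lemma:diff} and interior propagation. It meets $K_j$ only finitely
often. A subsequence of the $\gamma_j$ converges uniformly to a ray
$\gamma:[0,T]\to F$.

Suppose that $\gamma(r_0)\in\cG_d$, and use normal coordinates there. There are
$c>0$ and an interval $I$, a neighborhood of $r_0$ in $[0,T]$, such that for
large $j$ in the subsequence we have $h_x\geq c$ on $\gamma_j(I)$, and all
glancing boundary points of $\gamma_j(I)$ lie in $K_j$. We claim that
$x(\gamma_j(r))-cr^2$ is convex on $I$. It is convex where $x>0$, since there
$\ddot x=2h_x$. If it is convex on each side of a zero of $x$, then it is convex
across that zero, because $x\geq0$ allows the slope only to jump upwards.
Applying this first to the hyperbolic zeros, which are isolated, and then to the
finitely many glancing zeros proves the claim. Hence $x(\gamma(r))-cr^2$ is
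convex on $I$. At $r_0$ we have $x=\dot x=0$ by (i), so
$x(\gamma(r))\geq c(r-r_0)^2$ on $I$. This proves \eqref{eq:D}.

The same construction works on $[-T,0]$. By Lemma~\ref{lemma:ray-GBB}, every
point of $F$ is therefore the midpoint of a generalized broken bicharacteristic
in $F$.

Finally, by Zorn's lemma there is a maximal generalized broken bicharacteristic
in $F$ through $q_0$. The conditions of Definition~\ref{def:GBB} are preserved
by concatenation, so by what we have just proved its interval of definition is
open. A proper extension in $\Omega$ would be defined at an endpoint of this
interval. Its value there would lie in $F$, which is closed in $\Omega$, and
this contradicts maximality. So the curve is maximally extended in $\Omega$.
\end{proof}

\end{document}
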